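\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact Recovery of Chaotic Systems up to the Optimal Corruption Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the identification of a polynomial system $\dot x=f(x)$ of degree at most $p$ in $\R^d$ from $m$ samples of the state and the velocity along one trajectory, when $s$ of the samples are corrupted. Tran and Ward gave a guarantee for Lorenz-like flows with $s\lesssim m^{1/(1+\eta)}$ bounded outliers, and later work reached a small constant fraction under a concentration hypothesis. We find the exact threshold. Let $r=\binom{p+d}{d}$. For every Lorenz-like attractor, every choice of sampling times and almost every initial condition, regression with the sparsest residual recovers $f$ from arbitrary corruptions if and only if $m\ge 2s+r$. For the classical Lorenz system and a quadratic dictionary this reads $m\ge 2s+10$. The same threshold holds in any dimension, without chaos, for every trajectory that determines $f$ and all but countably many time steps. For general mixing flows, $m\ge 2s+O(1)$ suffices almost surely. The solution can be computed in expected time linear in $m$, and a weighted $\ell_1$ program attains $m=2s+O(s^{1-1/d})$. We also find the sharp corruption fraction for the unweighted $\ell_1$ program and, for generic systems and sampling times, the threshold over all decoders to within one sample.
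\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

Inferring a differential equation from measurements of its solutions is a basic task in system identification. When the vector field is a combination of known functions, such as monomials, the task becomes a linear regression, and this underlies the widely used method of Brunton, Proctor and Kutz \cite{BPK}. Real records contain outliers, however, and in a chaotic system a small error in the coefficients soon spoils every prediction. One would therefore like to know how many samples of a single trajectory can be corrupted before exact recovery fails.

Tran and Ward \cite{TW} studied this question for a class of three-dimensional flows that satisfy an almost sure invariance principle and whose attractor has Hausdorff dimension greater than two. Their main theorem states that $\ell_1$ minimization recovers the vector field with high probability from $m\ge C$ samples of the time-1 map containing $s\le C'm^{1/(1+\eta)}$ bounded outliers. The constants are not explicit, and they depend on $\eta>0$, on the failure probability and on the size of the outliers. Ho, Schaeffer, Tran and Ward \cite{HSTW} reached $s\le cm$ for dependent data that obey a concentration inequality for bounded Borel observables. To our knowledge this is the strongest guarantee available for the problem. It again assumes bounded errors in the state, its constant $c$ decays like the inverse $p$th power of that bound, and it allows a positive failure probability.

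Other work addresses neighboring questions. Shumaylov et al.\ \cite{Sh} characterize the systems that are determined by a whole uncorrupted trajectory, and they show that the Lorenz system is one of them. Gallo, Anselmi and Lazzari \cite{GAL} relate recoverability to the moment matrix of the dictionary. Amaral, Grapiglia and Oishi \cite{AGO} report good numerical performance of least trimmed squares on corrupted trajectories. Discrete-time systems under adversarial disturbances are treated in \cite{KL,RT}. None of these gives the exact corruption threshold for a sampled deterministic flow.

In this paper we determine that threshold. \textbf{For a Lorenz-like flow, any sampling times and almost every initial condition, the governing equations and the outliers are recovered exactly from the sparsest regression residual whenever $m\ge 2s+r$, where $r$ is the number of monomials in the dictionary. The corruptions may be adversarial and unbounded, and the bound cannot be lowered by a single sample.} No central limit theorem or dimension estimate is assumed. We also obtain the following.
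\begin{itemize}
\item The threshold $2s+r$ holds in every dimension, for every trajectory that determines $f$ and all but countably many time steps. For any time step, mixing gives $2s+O(1)$ almost surely, which covers the whole setting of \cite{TW} (Theorem \ref{thm:main}).
\item The threshold is attained in expected time linear in $m$. A weighted $\ell_1$ program, whose weights come from one linear system, needs only $m=2s+O(s^{1-1/d})$ samples (Section \ref{sec:method}).
\item Under ergodicity, the unweighted $\ell_1$ program of \cite{TW} succeeds up to a positive fraction of bounded outliers, which we identify exactly. That fraction is always less than $1/2$, so a change of decoder is unavoidable (Theorem \ref{thm:l1}).
\item For generic systems and sampling times, the threshold over all conceivable decoders is $2s+r/2+1$ when $r$ is even, and is located to within one sample when $r$ is odd (Theorem \ref{thm:all}).
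\end{itemize}

It is classical in coding theory and robust statistics that $2s+r$ samples suffice for a design in general position \cite{RL}. Our main task is to prove that the samples of a deterministic flow are in general position, although they are all functions of one initial point. We do this with Wronskians, in the tradition of P\'olya \cite{Po}. A rescaling near an equilibrium with real eigenvalues produces arbitrarily long orbit segments on which the dictionary is a Chebyshev system. Analyticity and ergodicity then carry the conclusion to almost every orbit of the attractor.

Section \ref{sec:setting} fixes the notation. Section \ref{sec:analysis} collects the tools and proves the main theorem. Section \ref{sec:method} gives the algorithms, Section \ref{sec:other} treats the other decoders, and Section \ref{sec:conclusion} lists what remains open.

%=====================================================================
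\section{Problem Setting}\label{sec:setting}

Let $\cP_q$ be the space of real polynomials of degree at most $q$ in $x=(x_1,\dots,x_d)$, and put $r_q=\dim\cP_q=\binom{q+d}{d}$. Fix $p\ge1$, write $r=r_p$, and let $\phi_1,\dots,\phi_r$ be a basis of $\cP_p$. We consider
\begin{equation}
\dot x=f(x),\qquad f\in\cP_p^d,
\end{equation}
and denote the flow by $X^t$. Thus $p$ can be any upper bound for the degree of $f$. Where it is defined, the flow is real analytic in time, in the initial condition and in the coefficients of $f$. We will often use the fact that an analytic function on a connected open subset of $\R^n$ either vanishes identically or has a zero set of Hausdorff dimension at most $n-1$, and hence of Lebesgue measure zero \cite{Mi}.

Given an initial condition $X_0$ and times $0<t_1<t_2<\cdots$, the samples are $X_j=X^{t_j}(X_0)$. The time-1 map of \cite{TW} corresponds to $t_j=j$. We observe
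\begin{equation}
U_j=X_j+\Theta_j,\qquad V_j=f(X_j)+\Theta_j',\qquad j=1,\dots,m.
\end{equation}
An index $j$ is \emph{clean} if $\Theta_j=\Theta_j'=0$. The data are \emph{$s$-corrupted} if at most $s$ indices are not clean. Unless we say otherwise, the corruptions are arbitrary and may depend on $f$ and $X_0$.

Let $\Phi(U)=(\phi_l(U_j))\in\R^{m\times r}$, and let $V\in\R^{m\times d}$ have rows $V_j$. Tran and Ward pose the problem
\begin{equation}\label{P0}
\min_{\mathcal C,\mathcal E}\ \#\{j:\mathcal E(j,:)\ne0\}\quad\text{subject to}\quad \Phi(U)\mathcal C+\mathcal E=V,
\end{equation}
and they analyze its relaxation
\begin{equation}\label{P1}
\min_{\mathcal C,\mathcal E}\ \sum_{j=1}^m\|\mathcal E(j,:)\|_1\quad\text{subject to}\quad \Phi(U)\mathcal C+\mathcal E=V.
\end{equation}
We identify $\mathcal C\in\R^{r\times d}$ with a vector field $g\in\cP_p^d$, so that the rows of $\mathcal E$ are the residuals $V_j-g(U_j)$. A program \emph{recovers} $f$ if $g=f$ is its unique minimizer.

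\begin{definition}
A subset of $\R^d$ is \emph{$q$-determining} if no nonzero element of $\cP_q$ vanishes on it. The samples have \emph{property $G(q,K)$} if $\{X_j:j\in J\}$ is $q$-determining for every set $J$ of $K$ indices.
\end{definition}

Property $G(p,r)$ is general position: any $r$ rows of the uncorrupted dictionary matrix are linearly independent. For recovery, the trajectory must at least be $p$-determining. Indeed, if a nonzero $P\in\cP_p$ vanishes on it, then $f+Pe_1$ has the same trajectory, where $e_1$ is the first coordinate vector.

%=====================================================================
\section{Reconstruction Guarantee Analysis}\label{sec:analysis}

We begin with two lemmas on the zeros of polynomials along trajectories, and continue with the facts that we need about invariant measures. The main theorem is stated and proved in Section \ref{sec:main}.

\subsection{Theory from Chebyshev Systems}

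We use three classical facts. Part (i) is in \cite{Bo}, part (ii) in \cite{Po} and \cite[Ch.~XI]{KS}, and part (iii) in \cite[Part V, Problem 75]{PS}.

\begin{proposition}\label{prop:cheb}
Let $\psi_1,\dots,\psi_n$ be analytic on an interval $I$, and let $w_k=\det(\psi_l^{(i-1)})_{i,l\le k}$ be their successive Wronskians.
\begin{enumerate}
\item[(i)] The functions $\psi_1,\dots,\psi_k$ are linearly independent if and only if $w_k\not\equiv0$.
\item[(ii)] If none of $w_1,\dots,w_n$ has a zero in $I$, then every nontrivial linear combination of $\psi_1,\dots,\psi_n$ has at most $n-1$ zeros in $I$.
\item[(iii)] A sum $\sum_iQ_i(t)e^{\lambda_it}$, with distinct real $\lambda_i$ and nonzero real polynomials $Q_i$, has at most $\sum_i(\deg Q_i+1)-1$ real zeros, counted with multiplicity.
\end{enumerate}
\end{proposition}

Let $\mathcal L=f\cdot\nabla$ and define the polynomials
\[
W_k=\det(\mathcal L^{i-1}\phi_l)_{i,l\le k},\qquad W=W_1W_2\cdots W_r .
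\]
The last factor is the extactic polynomial of $f$; see \cite{Per}. For distinct times $\tau=(\tau_1,\dots,\tau_r)$, put
\[
D_\tau(x)=\det\big(\phi_l(X^{\tau_i}x)\big)_{i,l\le r}.
\]
The points $X^{\tau_1}x,\dots,X^{\tau_r}x$ form a $p$-determining set exactly when $D_\tau(x)\ne0$.

\begin{lemma}\label{lem:wronskian}
If the trajectory of $x$ is $p$-determining, then $t\mapsto W(X^tx)$ is not identically zero. If $W(X^tx)\ne0$ for all $t$ in an interval $I$, then $D_\tau(x)\ne0$ for all distinct $\tau_1,\dots,\tau_r\in I$.
\end{lemma}

\begin{proof}
The $k$th Wronskian of the functions $\psi_l(t)=\phi_l(X^tx)$ is $W_k(X^tx)$. These functions are linearly independent when the trajectory is $p$-determining, so the first claim follows from Proposition \ref{prop:cheb}(i). If $D_\tau(x)=0$, then a nontrivial combination of them has $r$ zeros, so the second claim follows from Proposition \ref{prop:cheb}(ii).
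\end{proof}

A chaotic orbit may cross the set $\{W=0\}$ infinitely often. The next lemma finds orbit segments of any prescribed duration that avoid it.

\begin{lemma}\label{lem:avoid}
Suppose that $f(a)=0$ and that all eigenvalues of $Df(a)$ are real. For every nonzero polynomial $R$ and every $T>0$, there are points $x$ arbitrarily close to $a$ such that $X^tx$ exists and $R(X^tx)\ne0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
After a real affine change of coordinates, $a=0$ and $Df(0)$ is upper triangular:
\[
f_i(x)=\lambda_ix_i+\sum_{l>i}a_{il}x_l+(\text{terms of degree at least }2).
\]
Choose $1<\gamma_1<\dots<\gamma_d<2$ linearly independent over $\mathbb Q$. Put $A_\eps=\operatorname{diag}(\eps^{\gamma_1},\dots,\eps^{\gamma_d})$ and $f^\eps(y)=A_\eps^{-1}f(A_\eps y)$. In passing from $f_i$ to $f_i^\eps$, the coefficient of $x^\beta$ is multiplied by $\eps^{\langle\gamma,\beta\rangle-\gamma_i}$. This exponent is zero for the term $\lambda_ix_i$. It is positive for all other terms, because $\gamma_l>\gamma_i$ when $l>i$, and $\langle\gamma,\beta\rangle>2>\gamma_i$ when $|\beta|\ge2$.

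Hence $f^\eps(y)\to(\lambda_1y_1,\dots,\lambda_dy_d)$ coefficientwise as $\eps\to0^+$. By continuous dependence on parameters, the solution $y^\eps$ of $\dot y=f^\eps(y)$ with $y^\eps(0)=(1,\dots,1)$ exists on $[0,T]$ for small $\eps$, and it converges there uniformly to $(e^{\lambda_1t},\dots,e^{\lambda_dt})$. The point $x^\eps=A_\eps y^\eps(0)$ tends to $0$ and satisfies $X^tx^\eps=A_\eps y^\eps(t)$.

By rational independence, exactly one monomial $cx^\beta$ of $R$ minimizes $\langle\gamma,\beta\rangle$. Therefore
\[
\eps^{-\langle\gamma,\beta\rangle}R(X^tx^\eps)\longrightarrow c\,e^{\langle\lambda,\beta\rangle t}\qquad\text{uniformly on }[0,T].
\]
The limit has no zeros, so $x=x^\eps$ works for all small $\eps$.
\end{proof}

\subsection{Statistical Behavior of Lorenz-like Systems}

Throughout the paper, $\mu$ denotes a flow-invariant Borel probability measure with compact support $\Lambda$. Its \emph{basin} is the set of points $x$ for which $\frac1T\int_0^T\psi(X^tx)\,dt\to\int\psi\,d\mu$ for all continuous $\psi$. It is \emph{mixing} if $\int\psi\cdot(\chi\circ X^t)\,d\mu\to\int\psi\,d\mu\int\chi\,d\mu$ as $t\to\infty$, for all $\psi,\chi\in L^2(\mu)$. If $\mu$ is mixing, then it is ergodic for the flow and for every map $X^\Delta$ with $\Delta>0$.

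The following zero--one law takes the place of the limit theorems used in \cite{TW}.

\begin{lemma}\label{lem:zeroone}
Let $\mu$ be ergodic for the flow, and let $F$ be analytic in a neighborhood of $\Lambda$. Then either $F$ vanishes on all of $\Lambda$, or $\mu\{F=0\}=0$.
\end{lemma}

\begin{proof}
The set $Z=\{x\in\Lambda:F(X^tx)=0\text{ for all }t\in\R\}$ is closed and invariant. For $x\in\Lambda\setminus Z$, the analytic function $t\mapsto F(X^tx)$ has only countably many zeros. By invariance of $\mu$ and Fubini's theorem,
\[
\mu\{F=0\}=\int\operatorname{Leb}\{t\in[0,1]:F(X^tx)=0\}\,d\mu(x)=\mu(Z).
\]
By ergodicity, $\mu(Z)$ is $0$ or $1$. In the second case $Z=\Lambda$, since $Z$ is closed.
\end{proof}

\begin{definition}
A \emph{Lorenz-like attractor} is a singular-hyperbolic attractor $\Lambda\subset\R^3$ in the sense of \cite{APPV} that contains an equilibrium with real eigenvalues. Thus $\Lambda$ is a compact transitive attracting set, its equilibria are hyperbolic, and it carries a dominated splitting into a contracting line bundle and an area-expanding plane bundle.
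\end{definition}

The condition on the eigenvalues is in fact automatic \cite{MPP}. The \emph{topological basin} of $\Lambda$ is the open set of points whose forward orbits converge to $\Lambda$. It is connected, because $\Lambda$ is connected and each such orbit enters every neighborhood of $\Lambda$. We rely on the following known results.

\begin{proposition}\label{prop:lorenz}
Let $\Lambda$ be a Lorenz-like attractor of a smooth flow.
\begin{enumerate}
\item[(i)] There is an ergodic measure $\mu$ with support $\Lambda$, called the physical measure, whose basin contains Lebesgue almost every point of the topological basin \cite[Theorems B and C]{APPV}.
\item[(ii)] The set $\Lambda$ is a homoclinic class \cite{AP}. In particular, it contains a hyperbolic periodic orbit together with a transverse homoclinic orbit.
\item[(iii)] The classical Lorenz equations
\begin{equation}\label{eq:lorenz}
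\dot x_1=10(x_2-x_1),\qquad \dot x_2=28x_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-\tfrac83x_3
\end{equation}
have a Lorenz-like attractor containing the origin \cite{Tu}, and its physical measure is mixing \cite{AM}.
\end{enumerate}
\end{proposition}

The next lemma removes the need for a dimension hypothesis. Its proof is the standard argument that a horseshoe obstructs analytic first integrals; compare \cite{Mo}. For the Lorenz system, the same conclusion is drawn in \cite{Sh} from a dimension bound.

\begin{lemma}\label{lem:thick}
Let $\Lambda$ be a Lorenz-like attractor, and let $F$ be analytic on a connected open set containing $\Lambda$. If $F$ vanishes on $\Lambda$, then $F\equiv0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:lorenz}(ii) and the Birkhoff--Smale theorem, a return map to some cross-section has a horseshoe $H$ whose orbits stay as close as we wish to the periodic and homoclinic orbits. Since $\Lambda$ is the maximal invariant set in one of its neighborhoods, the union $\widetilde H$ of these orbits lies in $\Lambda$.

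Let $\psi$ be a smooth function that vanishes on $\widetilde H$, and let $z\in H$. The point $z$ is a limit of other points of $H$ along its local stable curve, and also along its local unstable curve. So $\nabla\psi(z)$ is orthogonal to the tangents of both curves, as well as to $f(z)$. These three directions span $\R^3$, and hence $\nabla\psi(z)=0$. Applying this to $\psi\circ X^t$ shows that $\nabla\psi$ vanishes on all of $\widetilde H$. By induction, every partial derivative of $F$ vanishes on $\widetilde H$, and so $F\equiv0$.
\end{proof}

\subsection{Recovering Polynomial Dynamics up to the Optimal Threshold}\label{sec:main}

\begin{theorem}[Main theorem]\label{thm:main}
Let $f\in\cP_p^d$ and $r=\binom{p+d}{d}$. The samples have property $G(p,K)$ in each of the following cases.
\begin{enumerate}
\item[(a)] \emph{Lorenz-like attractors.} Let $f$ have a Lorenz-like attractor with physical measure $\mu$, and fix any sampling times. Then $K=r$ for $\mu$-almost every $X_0$, and for Lebesgue almost every $X_0$ in the topological basin.
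\item[(b)] \emph{An equilibrium with real eigenvalues.} Let $f$ have such an equilibrium $a$ and at least one $p$-determining trajectory. Let $\Omega\ni a$ be a connected open set from which solutions exist for all $t\ge0$, and fix any sampling times. Then $K=r$ for Lebesgue almost every $X_0\in\Omega$.
\item[(c)] \emph{Any determining trajectory.} Let the trajectory of $X_0$ exist for all $t\ge0$ and be $p$-determining, and let $t_j=j\Delta$. Then $K=r$ for all but countably many $\Delta>0$.
\item[(d)] \emph{Mixing flows.} Let $\mu$ be mixing with $p$-determining support, and let $t_j=j\Delta$ for any $\Delta>0$. Then one finite $K=K(f,\mu,p,\Delta)$ works for $\mu$-almost every $X_0$.
\end{enumerate}
Whenever $G(p,K)$ holds and
\[
m\ge 2s+K,
\]
the program \eqref{P0} recovers $f$ from every $s$-corrupted data set, and the outliers $(\Theta,\Theta')$ can then be recovered exactly as well.

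Conversely, if $m<2s+r$, then for any $f$, $X_0$ and sampling times there is an $s$-corrupted data set from which \eqref{P0} does not recover $f$.
\end{theorem}

The exceptional sets do not depend on $m$, on $s$ or on the corruptions. Before the proof, we record what the theorem says about the classical example.

\begin{corollary}\label{cor:lorenz}
Fix $p\ge2$ and any sampling times, for instance $t_j=j$. For Lebesgue almost every $X_0\in\R^3$, and for $\mu$-almost every $X_0$, the program \eqref{P0} recovers the Lorenz system \eqref{eq:lorenz} from all $s$-corrupted data sets if and only if $m\ge2s+\binom{p+3}{3}$. For $p=2$ the condition is $m\ge2s+10$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:lorenz}]
The statement for $\mu$ is case (a). For Lebesgue measure we use case (b) with $\Omega=\R^3$. The eigenvalues at the origin are $-8/3$ and $(-11\pm\sqrt{1201})/2$. An orbit that is dense in $\Lambda$ is $p$-determining by Lemma \ref{lem:thick}. Solutions exist for all $t\ge0$ because
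\[
\tfrac12\tfrac{d}{dt}\big(x_1^2+x_2^2+(x_3-38)^2\big)=-10x_1^2-x_2^2-\tfrac83x_3(x_3-38)
\]
is bounded above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are countably many finite sets of indices. In each of the four cases it therefore suffices to treat one set $J$ of $K$ indices, provided that $K$ does not depend on $J$. We write $\tau=(t_j)_{j\in J}$.

\medskip
\noindent\emph{Case (b).} By Lemma \ref{lem:wronskian}, the polynomial $W$ is nonzero. Lemma \ref{lem:avoid}, applied with $R=W$ and $T=\max_{j\in J}t_j$, gives a point $x\in\Omega$ whose orbit avoids $\{W=0\}$ during $[0,T]$. By Lemma \ref{lem:wronskian} again, $D_\tau(x)\ne0$. Since $D_\tau$ is analytic on the connected set $\Omega$, it is nonzero Lebesgue almost everywhere in $\Omega$.

\medskip
\noindent\emph{Case (a).} An orbit that is dense in $\Lambda$ is $p$-determining by Lemma \ref{lem:thick}. So case (b) applies with $\Omega$ equal to the topological basin. This proves the claim for Lebesgue measure and shows that $D_\tau\not\equiv0$ on $\Omega$. By Lemma \ref{lem:thick}, $D_\tau$ does not vanish on all of $\Lambda$. By Lemma \ref{lem:zeroone}, it is nonzero $\mu$-almost everywhere.

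\medskip
\noindent\emph{Case (c).} The function $t\mapsto W(X^tX_0)$ is analytic on a neighborhood of $[0,\infty)$ and is not identically zero. It therefore has no zero in some interval $(0,\delta)$. By Lemma \ref{lem:wronskian}, the analytic function
\[
\Delta\longmapsto\det\big(\phi_l(X^{j\Delta}X_0)\big)_{j\in J,\ l\le r}
\]
is nonzero for $0<\Delta<\delta/\max J$. Hence it has only countably many zeros in $(0,\infty)$.

\medskip
\noindent\emph{Case (d).} We combine Lemma \ref{lem:zeroone} with a second moment estimate of Blum--Hanson type \cite{BH}. Since $\Lambda$ is $p$-determining, we may take $\phi=(\phi_1,\dots,\phi_r)^T$ to be orthonormal in $L^2(\mu)$. The matrix function $Y=\phi\phi^T-I$ then has mean zero. Using the Frobenius inner product, put
\[
c(n)=\int\langle Y,Y\circ X^{n\Delta}\rangle\,d\mu .
\]
We have $c(-n)=c(n)$ and $|c(n)|\le c(0)$, and mixing gives $c(n)\to0$. Choose $L$ such that $|c(n)|\le1/2$ for $|n|>L$, and choose an integer $K>2(2L+1)c(0)$. For any set $J$ of $K$ indices,
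\[
\int\Big\|\frac1K\sum_{j\in J}Y\circ X^{j\Delta}\Big\|_F^2\,d\mu=\frac1{K^2}\sum_{i,j\in J}c(i-j)\le\frac{(2L+1)c(0)}{K}+\frac12<1 .
\]
So at some $x\in\Lambda$ the Gram matrix
\[
\frac1K\sum_{j\in J}\phi(X^{j\Delta}x)\,\phi(X^{j\Delta}x)^T
\]
is at distance less than $1$ from $I$, and is therefore invertible. Its determinant is an analytic function of $x$ near $\Lambda$. By Lemma \ref{lem:zeroone}, the determinant is nonzero $\mu$-almost everywhere. Wherever it is nonzero, the samples indexed by $J$ are $p$-determining.

\medskip
\noindent\emph{Recovery.} Assume $G(p,K)$ and $m\ge2s+K$. The field $f$ has at most $s$ nonzero residuals. Suppose that $g\in\cP_p^d$ also has at most $s$ nonzero residuals. Then $g(X_j)=f(X_j)$ for at least $m-2s\ge K$ clean indices $j$, so $g=f$. Thus $f$ is the unique minimizer of \eqref{P0}.

Once $f$ is known, form $X^{-t_j}(U_j)$ for those $j$ for which it is defined. This point equals $X_0$ for every clean index, and more than half of the indices are clean. A majority vote therefore gives $X_0$. From $X_0$ we obtain every $X_j$, and hence every $\Theta_j$ and $\Theta_j'$.

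\medskip
\noindent\emph{Sharpness.} Let $m\le2s+r-1$. Choose a nonzero $P\in\cP_p$ that vanishes at the first $\min(m,r-1)$ samples, and put $g=f+Pe_1$. At most $2s$ indices have $P(X_j)\ne0$. Split them into two sets $S$ and $S'$ with $|S'|\le|S|\le s$. Replace $V_j$ by $g(X_j)$ for $j\in S$, and leave all other data unchanged. Then $f$ has $|S|$ nonzero residuals and $g$ has $|S'|$, so $f$ is not the unique minimizer.
\end{proof}

The theorem also gives guarantees for two estimators that are used in practice.

\begin{corollary}
In cases \textup{(a)--(c)}, the uncorrupted dictionary matrix has full column rank as soon as $m\ge r$, so the least squares step of \cite{BPK} returns $f$ from $r$ clean samples. If $m\ge2s+r$ and the data are $s$-corrupted, then $f$ is the unique global minimizer of the trimmed sum of the $m-s$ smallest values of $\|V_j-g(U_j)\|_2^2$.
\end{corollary}

\begin{proof}
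The first claim is property $G(p,r)$. The trimmed sum is zero exactly when $g$ has at most $s$ nonzero residuals, and we showed above that this happens exactly when $g=f$.
\end{proof}

\begin{remark}
The flows in the main theorem of \cite{TW} are exponentially mixing \cite{AM}, and a subset of $\R^3$ of Hausdorff dimension greater than two is $p$-determining for every $p$. So case (d) applies under their hypotheses, and case (a) gives $K=r$ for Lorenz-like attractors.
\end{remark}

\begin{remark}
Neither the real eigenvalues in (b) nor the exceptional steps in (c) can be omitted. Consider the system $\dot z=(-1+2\pi i)z$ in $\mathbb C=\R^2$. A nonzero trajectory meets every line through the origin infinitely often, so it is $p$-determining for every $p$. Yet its samples at integer times all lie on one line.
\end{remark}

%=====================================================================
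\section{Numerical Method}\label{sec:method}

Although \eqref{P0} is not convex, it is tractable in the range of Theorem \ref{thm:main}. We describe two methods, both in exact real arithmetic. The first is random sample consensus \cite{FB}.

\begin{proposition}\label{prop:ransac}
Assume $G(p,K)$ and $m\ge2s+K$, and let the data be $s$-corrupted. Repeatedly draw a uniformly random set of $K$ indices and solve the linear equations $g(U_j)=V_j$ on that set, stopping when the solution found has at most $s$ nonzero residuals. The output is $f$, and the expected number of rounds is at most $2^K$. For fixed $d$, $p$ and $K$, the expected cost is $O(m)$.
\end{proposition}

\begin{proof}
By the proof of Theorem \ref{thm:main}, only $f$ passes the stopping test. If all the drawn indices are clean, then $f$ is the unique solution of the equations. This happens with probability at least $\prod_{i=0}^{K-1}\frac{m-s-i}{m-i}$, and each factor is at least $1/2$ because $i\le m-2s$. One round costs $O(m)$ operations.
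\end{proof}

The factor $2^K$ equals $1024$ for the Lorenz system with a quadratic dictionary, but it is prohibitive for large dictionaries. The second method is deterministic and convex, and it avoids this factor. It computes weights for \eqref{P1} from an error-locating polynomial. The idea is that of the Welch--Berlekamp decoder \cite{WB,GS} and its extension by Pellikaan \cite{Pel}. Theorem \ref{thm:main} is what makes it applicable to trajectory data.

\bigskip
\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\underline{\textbf{Algorithm}}

\smallskip
Given: the data $(U_j,V_j)_{j\le m}$, the degree $p$, and a bound $s$ on the number of outliers.
\begin{enumerate}
\item Let $q$ be the least nonnegative integer with $r_q>s$.
\item Find a nonzero pair $(Q,N)\in\cP_q\times\cP_{p+q}^d$ that solves the linear system
\[
N(U_j)=Q(U_j)\,V_j,\qquad j=1,\dots,m.
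\]
\item Return a minimizer over $g\in\cP_p^d$ of $\ \sum_{j=1}^m|Q(U_j)|\,\|V_j-g(U_j)\|_1$.
\end{enumerate}
\end{minipage}}
\bigskip

\begin{theorem}\label{thm:bw}
Assume $G(p+q,r_{p+q})$ and $m\ge s+r_{p+q}$. For every $s$-corrupted data set, the system in step 2 has a nonzero solution. Every nonzero solution satisfies $Q\ne0$ and $N=Qf$, and $f$ is the unique minimizer in step 3. For fixed $p$ and $d$,
\[
s+r_{p+q}=2s+O(s^{1-1/d})\qquad\text{as }s\to\infty .
\]
\end{theorem}

\begin{proof}
Since $r_q>s$, some nonzero $Q\in\cP_q$ vanishes at $U_j$ for every corrupted index $j$. The pair $(Q,Qf)$ then solves the system.

Let $(Q,N)$ be any nonzero solution. Each component of $N-Qf$ lies in $\cP_{p+q}$ and vanishes at the clean samples, of which there are at least $m-s\ge r_{p+q}$. Hence $N=Qf$, and so $Q\ne0$. It follows that $Q(U_j)(V_j-f(U_j))=0$ for every $j$, so the objective in step 3 is zero at $f$. If it is also zero at $g$, then $Q(g-f)\in\cP_{p+q}^d$ vanishes at all clean samples. This gives $Q(g-f)=0$, and therefore $g=f$.

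For $s\ge1$ we have $q^d/d!\le r_{q-1}\le s$. Since $r_q$ is a polynomial of degree $d$ in $q$, we get $r_{p+q}-s\le r_{p+q}-r_{q-1}=O(q^{d-1})=O(s^{1-1/d})$.
\end{proof}

The hypothesis $G(p+q,r_{p+q})$ comes from Theorem \ref{thm:main} with $p+q$ in place of $p$. For a Lorenz-like attractor it holds for all $q$ at once, for almost every initial condition. The algorithm therefore corrects any fraction of outliers below $1/2$ once $m$ is large. For example, take $d=3$, $p=2$ and $m=40000$. Since $r_{46}=18424$ and $r_{48}=20825$, it corrects $18423$ arbitrary outliers, which is $46\%$ of the data. Step 2 has $dm$ equations in at most $(d+1)m$ unknowns. Step 3 has optimal value zero, so it too reduces to a linear system.

%=====================================================================
\section{Thresholds for Other Decoders}\label{sec:other}

We now compare \eqref{P0} with the unweighted relaxation \eqref{P1}, which is weaker, and with the best possible decoder, which is stronger.

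\subsection{The Unweighted $\ell_1$ Program}

Fix a bound $B\ge0$ for the corruptions of the state. For $P\in\cP_p$, $\alpha\in[0,1]$ and a compactly supported probability measure $\nu$, put
\[
\widehat P(x)=|P(x)|+\max_{\|\theta\|_\infty\le B}|P(x+\theta)|,\qquad
M_\nu(\alpha,P)=\min_{\sigma\ge0}\Big\{\alpha\sigma+\int(\widehat P-\sigma)_+\,d\nu\Big\}.
\]
The quantity $M_\nu(\alpha,P)$ is the integral of $\widehat P$ over the fraction $\alpha$ of the mass on which $\widehat P$ is largest \cite{RU}. It is jointly continuous in $(\alpha,P)$, and it is concave and nondecreasing in $\alpha$. Define
\[
\alpha_*(B)=\sup\Big\{\alpha\in[0,1]:\ M_\mu(\alpha,P)<\int|P|\,d\mu\ \text{ for all nonzero }P\in\cP_p\Big\}.
\]
This is the analogue of the threshold $0.239\ldots$ for Gaussian designs with corrupted responses \cite{DMT,KP}. As in those papers and in \cite{TW,HSTW}, the proof goes through a null space property.

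\begin{theorem}\label{thm:l1}
Let $\mu$ be ergodic for $X^\Delta$ and have $p$-determining support. Let $t_j=j\Delta$, and let $X_0$ be any point of the basin of $\mu$ with bounded forward orbit. Consider $\lfloor\alpha m\rfloor$-corrupted data with $\|\Theta_j\|_\infty\le B$ and arbitrary $\Theta_j'$.
\begin{enumerate}
\item[(i)] If $\alpha<\alpha_*(B)$, then for all large $m$ the program \eqref{P1} recovers $f$ from every such data set.
\item[(ii)] If $\alpha>\alpha_*(B)$, then for all large $m$ there is such a data set for which $f$ is not a minimizer of \eqref{P1}.
\item[(iii)] We have $0<\alpha_*(B)<1/2$, and $\alpha_*(B)$ is comparable to $B^{-p}$ as $B\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma\supset\Lambda$ be the closure of the forward orbit, and let $\nu_m=\frac1m\sum_{j\le m}\delta_{X_j}$. We first show that $\nu_m\to\mu$ weakly. Any limit point $\nu$ is invariant under $X^\Delta$. It satisfies $\frac1\Delta\int_0^\Delta X^t_*\nu\,dt=\mu$, because $X_0$ lies in the basin. This writes the ergodic measure $\mu$ as an average of $X^\Delta$-invariant probability measures. Hence $X^t_*\nu=\mu$ for almost every $t$, and by continuity $\nu=\mu$.

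Let $\mathbb S$ be the unit sphere of a norm on $\cP_p$, and let $\sigma_0$ be the maximum of $\widehat P(x)$ over $\mathbb S\times\Gamma$. For $P\in\mathbb S$, the minimum that defines $M$ may be taken over $[0,\sigma_0]$. The functions $|P|$ and $(\widehat P-\sigma)_+$, with $P\in\mathbb S$ and $\sigma\in[0,\sigma_0]$, form a compact subset of $C(\Gamma)$, so weak convergence is uniform on them. Put $s=\lfloor\alpha m\rfloor$. Uniformly in $P\in\mathbb S$, we obtain
\begin{equation}\label{eq:uniform}
\frac1m\max_{|S|\le s}\sum_{j\in S}\widehat P(X_j)=M_{\nu_m}(s/m,P)\longrightarrow M_\mu(\alpha,P),\qquad
\frac1m\sum_{j=1}^m|P(X_j)|\longrightarrow\int|P|\,d\mu .
\end{equation}

(i) By compactness, $\int|P|\,d\mu-M_\mu(\alpha,P)$ has a positive minimum on $\mathbb S$. So for large $m$, \eqref{eq:uniform} gives $\sum_{j\in S}\widehat P(X_j)<\sum_{j\le m}|P(X_j)|$ for all $P\ne0$ and all $|S|\le s$. Take $S$ to be the set of corrupted indices. Since $\widehat P(X_j)\ge|P(X_j)|+|P(U_j)|$, we get
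\[
\sum_{j\in S}|P(U_j)|<\sum_{j\notin S}|P(X_j)|\qquad\text{for all }P\ne0 .
\]
If $g=f+(P_1,\dots,P_d)\ne f$, the triangle inequality shows that the objective of \eqref{P1} at $g$ exceeds its value at $f$ by at least
\[
\sum_{l=1}^d\Big(\sum_{j\notin S}|P_l(X_j)|-\sum_{j\in S}|P_l(U_j)|\Big)>0 .
\]

(ii) Choose $\alpha'\in(\alpha_*,\alpha)$ and $P\in\mathbb S$ with $M_\mu(\alpha',P)\ge\int|P|\,d\mu$. We also have $M_\mu(1,P)=\int\widehat P\,d\mu\ge2\int|P|\,d\mu>0$. By concavity, $M_\mu(\alpha,P)>\int|P|\,d\mu$. By \eqref{eq:uniform}, for large $m$ there is a set $S$ with $|S|\le s$ and $\sum_{j\in S}\widehat P(X_j)>\sum_{j\le m}|P(X_j)|$. For $j\in S$, choose $U_j$ to attain the maximum in $\widehat P(X_j)$, and put $V_j=f(U_j)+P(U_j)e_1$. The objective at $f$ is then $\sum_{j\in S}|P(U_j)|$. The objective at $f+Pe_1$ is $\sum_{j\notin S}|P(X_j)|$, which is smaller.

(iii) On $\mathbb S$ we have $M_\mu(\alpha,P)\le\alpha\max_\Lambda\widehat P\le C\alpha(1+B)^p$ and $\int|P|\,d\mu\ge c>0$, with $C$ and $c$ independent of $B$. Hence $\alpha_*\ge(c/C)(1+B)^{-p}$. For $P=x_1^p$ we have $\widehat P\ge B^p$, so $M_\mu(\alpha,P)\ge\alpha B^p$ and $\alpha_*\le B^{-p}\int|x_1|^p\,d\mu$.

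Finally, take $P$ affine, positive and nonconstant on $\Lambda$. Using $\widehat P\ge2P$ and the identity $\sigma/2+(2P-\sigma)_+=P+|P-\sigma/2|$, we find
\[
M_\mu(1/2,P)\ge\int P\,d\mu+\min_{\sigma\ge0}\int|P-\sigma/2|\,d\mu>\int|P|\,d\mu .
\]
Continuity in $\alpha$ gives $\alpha_*<1/2$.
\end{proof}

Part (i) replaces the bound $s\le C'm^{1/(1+\eta)}$ of \cite{TW} by the optimal one for the same program. It applies to Lebesgue almost every point attracted to the classical Lorenz attractor. The bound $B$ cannot be dropped: in the construction of part (ii), with $P=x_1$, one sufficiently distant point $U_j$ defeats \eqref{P1}.

\subsection{Arbitrary Decoders}

The programs above use only the equations $V_j=g(U_j)$. A decoder could also integrate each candidate field and compare its trajectory with the data at the known times. We show that this saves about $r/2$ samples for generic systems, and no more.

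Write $\omega=(f,X_0)\in\R^n$, where $n=d(r+1)$, and let $y_\omega(t)$ be the corresponding solution. Let $\cO_m$ be the open set of pairs $(\omega,\tau)$ such that $\tau=(t_1,\dots,t_m)$, $0<t_1<\dots<t_m$, and $y_\omega$ exists on $[0,t_m]$. Call $(\omega,\tau)$ \emph{$s$-recoverable} if none of its $s$-corrupted data sets is also an $s$-corrupted data set of some $(\omega',\tau)\in\cO_m$ with a different vector field. Two pairs share an $s$-corrupted data set exactly when their clean data $(y(t_j),\dot y(t_j))$ agree at $m-2s$ or more indices.

\begin{theorem}\label{thm:all}
If $m\ge2s+\lceil r/2\rceil+1$, then Lebesgue almost every element of $\cO_m$ is $s$-recoverable. If $m\le2s+\lfloor r/2\rfloor$, then almost none is. In particular, for even $r$ the threshold is exactly $m\ge2s+r/2+1$.
\end{theorem}

For comparison, Sontag \cite{So} showed that $2n+1$ generic experiments distinguish all distinguishable parameters of an analytic system with $n$ parameters. Our count concerns almost every parameter and is about $n/(2d)$. The last step of the proof is modeled on the tangency arguments used for generic identifiability in algebraic geometry \cite{CC}.

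\begin{proof}
We begin with the negative statement. Put $k=\min(m,\lfloor r/2\rfloor)$, so that $k\ge\max(1,m-2s)$, and fix $\tau$. The map that sends $\omega$ to its first $k$ clean data is analytic and takes values in a space of dimension $2dk<n$. Its rank is locally constant outside a null set. By the rank theorem, almost every $\omega$ shares these $k$ data with some nearby $\omega'\ne\omega$. The two vector fields differ, because a field and one sample determine the trajectory.

For the positive statement, put $k=\lceil r/2\rceil+1$, so that $2k-1\ge r+1$. It suffices to show that, for almost every $(\omega,\tau)\in\cO_k$, no $(\omega',\tau)\in\cO_k$ with $\omega'\ne\omega$ has the same $k$ clean data. We can then apply this to each set of $k$ of the $m$ times and use Fubini's theorem.

The set $\cO_k$ is connected. Indeed, replacing $f$ by $\kappa f$ with $0\le\kappa\le1$ only slows the motion, and it joins any point to the convex subset where $f=0$. On $\cO_k$ define the analytic map
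\[
\Psi(\omega,\tau)=\big(y_\omega(t_1),\dot y_\omega(t_1),\dots,y_\omega(t_{k-1}),\dot y_\omega(t_{k-1}),\,y_\omega(t_k)\big),
\]
which omits the last velocity. Let $\Sigma$ be the closed set on which $\partial_\omega\Psi$ is not injective.

\medskip
\noindent\emph{Step 1: $\Sigma$ is a null set.} The derivative of $y_\omega$ in the direction $(h,\zeta)\in\cP_p^d\times\R^d$ is the solution $z$ of
\begin{equation}\label{eq:variation}
\dot z=Df(y_\omega)z+h(y_\omega),\qquad z(0)=\zeta .
\end{equation}
Take $f(x)=(\lambda_1x_1,\dots,\lambda_dx_d)$ with rationally independent real $\lambda_i$, and take $X_0=(1,\dots,1)$. Then $z_i$ is a linear combination of $te^{\lambda_it}$ and the $r$ distinct exponentials $e^{\langle\lambda,\beta\rangle t}$ with $|\beta|\le p$. If $(h,\zeta)$ lies in the kernel of $\partial_\omega\Psi$, then each $z_i$ has at least $2k-1\ge r+1$ zeros, counted with multiplicity. By Proposition \ref{prop:cheb}(iii), $z\equiv0$. Then $\zeta=0$ and $h(y_\omega)\equiv0$, so $h=0$ because the exponents are distinct. Thus the analytic function $\det(\partial_\omega\Psi^T\partial_\omega\Psi)$ is not identically zero, and its zero set $\Sigma$ is null.

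\medskip
\noindent\emph{Step 2: competitors in $\Sigma$ can be ignored.} The map $\widetilde\Psi(\omega,\tau)=(\Psi(\omega,\tau),\tau)$ is locally Lipschitz, so $\widetilde\Psi(\Sigma)$ has zero $(n+k)$-dimensional Hausdorff measure. Outside $\Sigma$ the map $\widetilde\Psi$ is an immersion, so locally it has a Lipschitz inverse on its image. Hence $\widetilde\Psi^{-1}(\widetilde\Psi(\Sigma))$ is a null set. We may therefore assume that neither $(\omega,\tau)$ nor its competitor $(\omega',\tau)$ lies in $\Sigma$.

\medskip
\noindent\emph{Step 3: the remaining competitors.} Cover $\cO_k\setminus\Sigma$ by countably many open subsets on each of which some $n$ coordinates of $\Psi$, together with $\tau$, form an analytic chart. Fix one of these charts. A competitor in it is determined by those $n$ coordinates of $\Psi(\omega,\tau)$. It is therefore given by an analytic function $\omega'=\omega'(\omega,\tau)$, defined on an open subset of $\cO_k\setminus\Sigma$. Restrict this function to the open set where $\omega'\ne\omega$. We must show that the analytic equations
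\begin{equation}\label{eq:compete}
\Psi(\omega',\tau)=\Psi(\omega,\tau),\qquad \dot y_{\omega'}(t_k)=\dot y_\omega(t_k)
\end{equation}
hold only on a null subset.

If this fails, they hold identically on a nonempty open set. Differentiating the first equation with respect to $t_k$ gives
\[
\partial_\omega\Psi(\omega',\tau)\,\frac{\partial\omega'}{\partial t_k}+\big(0,\dots,0,\dot y_{\omega'}(t_k)\big)=\big(0,\dots,0,\dot y_\omega(t_k)\big).
\]
By the second equation in \eqref{eq:compete} and the injectivity of $\partial_\omega\Psi(\omega',\tau)$, we get $\partial\omega'/\partial t_k=0$. So $\omega'$ stays fixed while $t_k$ runs through a small interval, and $y_{\omega'}=y_\omega$ on that interval. By analyticity, $y_{\omega'}=y_\omega$ on $[0,t_k]$. Hence $\omega'-\omega=(h,0)$, where $h\ne0$ vanishes along $y_\omega$. For this direction, the solution of \eqref{eq:variation} is $z\equiv0$. This means that $(\omega,\tau)\in\Sigma$, which is a contradiction.
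\end{proof}

%=====================================================================
\section{Conclusion and Discussion}\label{sec:conclusion}

Samples of a Lorenz-like flow are almost surely in general position. As a result, regression tolerates exactly $\lfloor(m-r)/2\rfloor$ arbitrary outliers, as many as any design with $r$ unknowns per equation allows. Chaos is not needed for this. If a trajectory determines the equations at all, then the same threshold holds for all but countably many time steps.

Several questions remain open. For a mixing flow with no suitable equilibrium and a prescribed time step, we proved the bound $2s+K$, and we do not know whether $K$ can always be taken equal to $r$. Theorem \ref{thm:all} leaves a gap of one sample for odd $r$, and it concerns generic fields and times. It does not settle whether a decoder that integrates the equations can beat $2s+10$ for the particular system \eqref{eq:lorenz} at integer times. Finally, our guarantees assume exact clean samples and exact arithmetic. General position gives no lower bound on singular values, and the high-degree system in Section \ref{sec:method} may be badly conditioned. Quantitative versions of Lemmas \ref{lem:avoid} and \ref{lem:zeroone} would be a first step toward handling small dense noise at the same corruption level.

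\end{document}
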